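\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=gray!15,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}
\theoremstyle{definition}
\newtheorem{mdprotocol}{Protocol}
\newenvironment{Protocol}{\begin{mdframed}\begin{mdprotocol}}{\end{mdprotocol}\end{mdframed}}
\newtheorem{mddistribution}{Distribution}
\newenvironment{Distribution}{\begin{mdframed}\begin{mddistribution}}{\end{mddistribution}\end{mdframed}}

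\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vac}{\ket{\mathrm{vac}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pdet}{pdet}
\DeclareMathOperator*{\Exp}{\mathbb{E}}

\title{Distributed Counting of Cycles and Spanning Trees\\ is Exponentially Faster with Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the CONGEST model, the vertices of an $n$-vertex network exchange $O(\log n)$ bits per edge per round. In its quantum version they exchange $O(\log n)$ qubits. We ask how quickly the vertices can approximately count substructures of their own network.

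\medskip
We prove that qubits give an exponential speedup. On every network with a universal vertex, the number of spanning trees can be approximated within a factor of two in $\polylog(n)$ quantum rounds, while classical algorithms need $\Omega(n^{1/7}/\log n)$ rounds. On every network of diameter $D$ and maximum degree $\Delta$, triangles and $4$-cycles can be counted up to additive errors $\Delta^3$ and $\Delta^4$ in $\Ot(D)$ quantum rounds, and for $4$-cycles this is again an exponential speedup. To our knowledge, all earlier speedups over bounded-error CONGEST algorithms for natural graph problems were polynomial.

\medskip
Our algorithms do not use Grover search. They read the trace of a matrix off the global phase acquired by a product state, while running a classical matrix-vector multiplication protocol in superposition.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}\label{sec:intro}

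In a distributed counting problem, the input is a connected $n$-vertex graph $G$ that also serves as the communication network. Each vertex is a player who initially knows only its incident edges, and the players want to learn how many triangles, $4$-cycles or spanning trees $G$ has. In the CONGEST model~\cite{Pel00}, a round lets each player send $O(\log n)$ bits to each neighbor. In quantum CONGEST~\cite{EKNP14,LM18}, the bits are replaced by qubits. With unlimited messages these problems take $O(D)$ rounds, where $D$ is the diameter, so any further cost is due to bandwidth.

This cost is poorly understood even for triangles. Assadi and Sundaresan~\cite{AS25} proved that detecting a triangle takes $\Omega(\log\log n)$ classical rounds, against an upper bound of $\Ot(n^{1/3})$~\cite{CPSZ21}; see~\cite{CE26} for a recent account. Their proof exploits a basic limitation: a short message says almost nothing about any particular one of the sender's many other edges. The present paper started from the question of how far such limitations constrain \emph{quantum} players. The known advantages of qubits in CONGEST are of two kinds:
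\begin{itemize}
\item For natural graph problems, they are polynomial. The diameter can be computed in $\Ot(\sqrt{nD})$ quantum rounds~\cite{LM18}, while classical algorithms need $\widetilde\Omega(n)$~\cite{FHW12}. Triangles can be detected in $\Ot(n^{1/5})$ quantum rounds~\cite{ILM20,CFLLO22}. These algorithms are built on Grover search.
\item Exponential advantages are known for problems designed to exhibit them. One can place a two-party promise problem such as that of~\cite{Raz99} on a network, or compare only against classical algorithms that never err~\cite{vAdV22}.
\end{itemize}
We know of no natural graph problem for which qubits were shown to give a superpolynomial advantage over randomized CONGEST algorithms. We give two. The first is a classical counting problem with its usual notion of approximation. Recall that a vertex is \emph{universal} if it is adjacent to all others.

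\begin{result}\label{res:trees}
On $n$-vertex networks with a universal vertex, the number of spanning trees can be approximated within a factor of two in $\polylog(n)$ rounds of quantum CONGEST. Any classical algorithm for this task needs $\Omega(n^{1/7}/\log n)$ rounds.
\end{result}

The second concerns short cycles. Here the point is that, for a given maximum degree, the error does not grow with the size of the network.

\begin{result}\label{res:cycles}
On networks of diameter $D$ and maximum degree $\Delta$, the number of triangles can be estimated within $\pm\Delta^3$, and the number of $4$-cycles within $\pm\Delta^4$, in $\Ot(D)$ rounds of quantum CONGEST. For $4$-cycles, any classical algorithm needs $\Omega(n^{1/7}/\log n)$ rounds even when $D=O(\log n)$.
\end{result}

The quantum algorithms need no prior entanglement and no promise on the value being estimated. The classical lower bounds allow public randomness and unbounded local computation. The spanning tree algorithm extends to all networks, where it gives a $(1\pm\eps)$-approximation in $n^{o(1)}(\sqrt n+D)/\eps$ rounds. The corresponding classical lower bound stays polynomial even for approximation factor $\exp(n^{1/4})$.

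\paragraph{Technical perspective.}
Both results come from one general statement (Theorem~\ref{thm:trace}). Suppose a network can multiply a vector by a symmetric matrix $M$, with $\|M\|\le1$, in $R$ \emph{classical} rounds. Then it can estimate $\tr M$ within $\pm\eps$ in $\Ot(D+R/\eps)$ \emph{quantum} rounds. The dimension of $M$ enters only through logarithms. Classical sampling, by contrast, has an error that grows like the square root of the dimension, and our lower bounds show that some polynomial loss is unavoidable for any classical method.

\paragraph{Our techniques.}
The players hold one discretized harmonic oscillator per coordinate of $M$, each in its ground state. They rotate the oscillator belonging to each eigenvector of $M$ through an angle proportional to its eigenvalue. This leaves the state unchanged, but multiplies it by a phase proportional to the sum of the angles, which is the trace. The rotation is a product of three shears, and each shear needs only $O(\log n)$ multiplications by $M$.

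The ingredients are known. The phase is the zero-point phase of the oscillator (see~\cite{Fol89}), and the three-shear factorization was used on a finite grid by Somma~\cite{Som16} to simulate a single oscillator. Agerskov and Splittorff~\cite{AgS25} use a related idea, reading the determinant of a unitary off the phase acquired by an antisymmetric state. What we add is the observation that matrix-valued shears turn \emph{any} matrix-vector multiplication protocol into a trace estimator with only polylogarithmic overhead, together with the applications and the lower bounds.

\paragraph{Barriers for improvement.}
We do not narrow the gap for triangle \emph{detection} left by~\cite{AS25}. Making our additive error smaller than one would cost about $\Delta^3$ rounds, which is worse than exchanging neighbor lists. We also have no polynomial classical lower bound for approximate triangle counting. Our lower bounds are two-party reductions, and these cannot work for triangles, because one of the two parties always sees all three edges (see~\cite{AS25}). Thus for triangles we prove a fast algorithm but not a separation. Finally, we do not expect the exponent $1/7$ to be optimal for spanning trees.

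\subsection{Related Work}

\paragraph{Quantum distributed computing.}
Elkin et al.~\cite{EKNP14} showed that qubits do not significantly help with several global problems, including minimum spanning tree. In the LOCAL model, which has no bandwidth limit, large separations are known for specially constructed tasks, starting with~\cite{LNR19}. That is a different phenomenon from ours: our problems are trivial in LOCAL on networks of small diameter.

\paragraph{Traces and determinants.}
Estimating traces from matrix-vector products goes back to Hutchinson~\cite{Hut89}, and applying this to a polynomial approximation of the logarithm is a standard way to estimate log-determinants~\cite{HMS15}. Childs, Hung and Li~\cite{CHL21} showed that quantum matrix-vector queries give no asymptotic speedup for computing the trace or determinant exactly over a finite field. Our setting is approximation over the reals. For sequential approximate counting of spanning trees, see~\cite{DPPR17}.

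\paragraph{Classical lower bounds.}
Two-party reductions for $4$-cycles in CONGEST appear in~\cite{DKO14}. We reduce from Gap-Hamming~\cite{CR12}, and we encode the inputs as $2$-lifts, whose spectra split in the way described by Bilu and Linial~\cite{BL06}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $\ii=\sqrt{-1}$. The notation $\Ot(\cdot)$ hides $\polylog(n)$ factors, and ``with high probability'' means with probability $1-n^{-c}$ for any desired constant $c$. We use $\|\cdot\|$ for the Euclidean and operator norms, and $\ip{X}{Y}$ for the entrywise inner product. For a symmetric matrix $M$, the matrix $f(M)$ is obtained by applying $f$ to the eigenvalues.

Let $\tau(G)$ be the number of spanning trees of $G$. For the Laplacian $L$ of a connected weighted graph, $L^\dagger$ is its pseudoinverse, $\|x\|_L=\sqrt{x^\top Lx}$, and $\pdet L$ is the product of its nonzero eigenvalues. Appendix~\ref{app:facts} lists the standard facts that we use.

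\subsection{Model of Communication}

The network is a simple connected graph. Vertices know $n$ and have distinct $O(\log n)$-bit identifiers. In a quantum round, each vertex applies an arbitrary operation to its own qubits and sends $O(\log n)$ qubits to each neighbor. At the end, all vertices output the same estimate. In $O(D)$ classical rounds the vertices can elect a leader, build a BFS tree $T$ rooted at it, and compute sums and maxima along $T$. We assume that this has been done.

\paragraph{Distributed vectors.}
We work with vectors of dimension $m\le\poly(n)$, where each coordinate is \textbf{owned} by one vertex. A vector is given, or output, when every owner knows its own coordinates.

\begin{definition}\label{def:eval}
A real $m\times m$ matrix $M$ has an \textbf{$R$-round evaluator} if, for every constant $c$, there is a classical randomized protocol with $O(R)$ rounds that, given any $x$ with $\|x\|\le n^c$, outputs $y$ such that $\|y-Mx\|\le n^{-c}$ with probability at least $1-n^{-c}$.
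\end{definition}

\begin{claim}\label{clm:series}
Let $M$ be symmetric with $\|M\|\le1$ and an $R$-round evaluator. If $f(z)=\sum_{j\ge0}c_jz^j$ with $|c_j|\le 2^{1-j}$, then $f(M)$ has an $(R\log n)$-round evaluator.
\end{claim}
\begin{proof}
Let $x_0=x$, and obtain $x_j$ by running the evaluator on $x_{j-1}$ with error $\eta$. Then $\|x_j-M^jx\|\le j\eta$ if all calls succeed. Hence $\sum_{j\le J}c_jx_j$ is within $4\eta+2^{1-J}\|x\|$ of $f(M)x$. Take $\eta=1/\poly(n)$ and $J=O(\log n)$.
\end{proof}

\paragraph{Running classical protocols in superposition.}
Fix the random bits of an $r$-round classical protocol. The vertices can run it reversibly~\cite{Ben73} by keeping every message they receive. They can later erase all their work in $r$ more rounds, by sending the messages back in reverse order and undoing each local step. To make this independent of the input, we pad all messages to full length and stop the protocol after a fixed number of rounds.

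\paragraph{Laplacian solvers.}
We say that $G$ has an \textbf{$R$-round Laplacian solver} if the following holds for every constant $c$. The vertices are given integer edge weights in $[1,n^c]$, defining a Laplacian $L$, and a vector $b\perp\mathbf 1$ with $O(\log n)$-bit entries and $\|b\|\le n^c$. In $O(R)$ classical rounds they output $z$ such that $\|z-L^\dagger b\|_L\le n^{-c}$ with probability at least $1-n^{-c}$.

\begin{proposition}\label{prop:solver}
Every network has an $n^{o(1)}(\sqrt n+D)$-round Laplacian solver. Every network with a universal vertex has a $\polylog(n)$-round Laplacian solver.
\end{proposition}

The first statement is the main theorem of~\cite{FGLPSY21}. The second is a small adaptation of~\cite{FdV22}, which we give in Appendix~\ref{app:solver}.

\section{Technical Overview}\label{sec:overview}

This section is informal, and the proofs do not depend on it.

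\subsection{Background I: Why Grover Search Gives Only Polynomial Speedups}
Suppose a network has a cut with $w$ edges, and solving our problem on it solves a two-party problem of communication complexity $k$. Classical algorithms then need about $k/w$ rounds. Grover search can reduce the \emph{total} communication to about $\sqrt k$, but it is sequential: $r$ iterations save a factor of only about $r$~\cite{Zal99}. An exponential saving in \emph{rounds} does not need an exponential saving in total communication. A polynomial saving is enough, provided that it can be realized in very few rounds.

\subsection{Background II: Classical Trace Estimation}
Many counting problems are traces. The number of triangles is $\tr(A^3)/6$, where $A$ is the adjacency matrix, and $\ln\tau(G)$ is essentially the trace of the logarithm of the Laplacian. For a random sign vector $x$, the number $x^\top Mx$ has mean $\tr M$ and can be computed with one multiplication. Its standard deviation, however, can be of order $\sqrt m$ even when $\|M\|\le1$. The noise comes from the off-diagonal entries of $M$.

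\subsection{Our Approach}

\subsubsection{First Attempt: A Single Phase}
Replace the random vector by the Gaussian wave function $e^{-\pi\|x\|^2}$ on $\mathbb R^m$. This is a product state, so preparing it needs no communication. With one multiplication in superposition, the players can multiply it by $e^{-\pi\ii\theta\,x^\top Mx}$. For small $\theta$, the inner product of the normalized old and new states is about
\[
\exp\big(-\ii\theta\tr(M)/4\big)\cdot\exp\big(-\theta^2\tr(M^2)/16\big).
\]
The first factor is the signal. The second forces $\theta\lesssim1/\sqrt m$, so we recover exactly the classical error. The off-diagonal entries now appear as damage to the state.

\subsubsection{The Final Attempt: Undoing the Damage}
Unlike classical noise, this damage can be repaired. Consider one eigenvector of $M$. The operation above turns the function $e^{-\pi x^2}$ into $e^{-\pi zx^2}$ with $z=1+\ii s$. The Fourier transform replaces $z$ by $1/z$, and a further quadratic phase adds any imaginary number to $z$. We can therefore travel around the loop
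\[
1\ \longrightarrow\ 1+\ii s\ \longrightarrow\ \frac1{1+\ii s}\ \longrightarrow\ \frac1{1-\ii s}\ \longrightarrow\ 1-\ii s\ \longrightarrow\ 1 .
\]
The state returns to where it began, and the two Fourier transforms leave behind the scalar $e^{-\ii\arctan s}$.

The Fourier transform on $\mathbb R^m$ acts coordinate by coordinate in \emph{every} orthonormal basis. So the players can apply it locally, without knowing the eigenvectors, and all $m$ eigenvectors go around their loops at once. Their phases add up with no noise. A control qubit shared by the whole network makes the total phase measurable.

\subsubsection{Spanning Trees and the Classical Lower Bound}
The logarithm of a Laplacian has no good low-degree approximation. We instead start from the BFS tree and repeatedly double the weight of all other edges, in the spirit of the refinement chains used for sparsification~\cite{LMP13}. Each doubling multiplies the determinant by $\det(I+M_j)$, where $0\preceq M_j\preceq I$ and a Laplacian solver can multiply by $M_j$.

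For the lower bound, Alice and Bob hide sign vectors in $2$-lifts on the two sides of a sparse cut. Their inner product appears in the number of $4$-cycles crossing the cut. It also appears in $\ln\tau(G)$, as the leading term that depends on both inputs. Using many independent gadgets makes this term larger than the permitted error.

\section{Counting via Traces}\label{sec:main}

We now state our two main theorems and derive the results of Section~\ref{sec:intro} from them.

\begin{theorem}\label{thm:trace}
Let $M$ be a symmetric matrix with $\|M\|\le1$ and an $R$-round evaluator, and let $1/\poly(n)\le\eps\le1$. There is a quantum CONGEST algorithm that, with high probability, estimates $\tr M$ within $\pm\eps$ in $O\big((D+R/\eps)\log^3n\big)$ rounds.
\end{theorem}

\begin{theorem}\label{thm:lower}
The following hold for classical CONGEST algorithms with public randomness that succeed with probability at least $2/3$.
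\begin{enumerate}
\item[(i)] Estimating the number of $4$-cycles within $\pm\Delta^4$ on networks of diameter $O(\log n)$ takes $\Omega(n^{1/7}/\log n)$ rounds.
\item[(ii)] For $1\le\gamma\le n^{1/3}$, estimating $\ln\tau(G)$ within $\pm\gamma$ on networks with a universal vertex takes $\Omega\big((n/\gamma^2)^{1/7}/\log n\big)$ rounds.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:trace} is proved in Sections~\ref{sec:descr} and~\ref{sec:analysis}, and Theorem~\ref{thm:lower} in Section~\ref{sec:hard}.

\subsection{Triangles and $4$-Cycles}

\begin{proof}[Proof of Result~\ref{res:cycles}]
Let $A$ be the adjacency matrix. The matrices $(A/\Delta)^3$ and $(A/\Delta)^4$ are symmetric, have norm at most one, and have $O(1)$-round evaluators. By Theorem~\ref{thm:trace}, we can estimate $\tr A^3$ within $\pm\eps\Delta^3$ and $\tr A^4$ within $\pm\eps\Delta^4$ in $\Ot(D+1/\eps)$ rounds. The numbers of triangles and of $4$-cycles are
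\[
\frac16\tr A^3\qquad\text{and}\qquad\frac18\Big(\tr A^4-\sum_v\big(2\deg(v)^2-\deg(v)\big)\Big),
\]
and the sum over $v$ can be computed exactly in $O(D)$ rounds. Take $\eps=1$. The lower bound is Theorem~\ref{thm:lower}(i).
\end{proof}

\subsection{Spanning Trees}

\begin{lemma}\label{lem:trees}
Suppose $G$ has an $R$-round Laplacian solver, and let $1/n\le\eps\le1$. There is a quantum CONGEST algorithm that, with high probability, outputs a $(1\pm\eps)$-approximation of $\tau(G)$ in $\Ot(D+R/\eps)$ rounds.
\end{lemma}

\begin{proof}
Let $L_T$ be the Laplacian of the BFS tree. We may assume that $G\ne T$. Let $B$ be the signed incidence matrix of the edges outside $T$, with one row per edge. Each such edge is a coordinate, owned by its endpoint with the smaller identifier. Put $J=\lceil\log_2(4n^3/\eps)\rceil$, and for $0\le j\le J$ define
\[
L_j=L_T+2^{-j}B^\top B,\qquad K_j=2^jL_j,\qquad M_j=BK_j^\dagger B^\top .
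\]
Then $L_0$ is the Laplacian of $G$, and $K_j$ is a Laplacian on $G$ with polynomially bounded integer weights. Since $B^\top B\preceq K_j$, we have $0\preceq M_j\preceq I$.

\paragraph{A telescoping product.}
We have $L_{j-1}=L_j+2^{-j}B^\top B$. Applying $\det(I+XY)=\det(I+YX)$ on the subspace $\mathbf 1^\perp$ gives
\[
\pdet L_{j-1}=\pdet L_j\cdot\det(I+M_j),\qquad \pdet L_J=\pdet L_T\cdot\det\big(I+2^{-J}BL_T^\dagger B^\top\big).
\]
By Fact~\ref{fact:kirchhoff}, $\pdet L_0=n\,\tau(G)$ and $\pdet L_T=n$. The diagonal entry of $BL_T^\dagger B^\top$ at an edge is the distance in $T$ between its endpoints, so this positive semidefinite matrix has trace at most $n^3$. Therefore
\begin{equation}\label{eq:telescope}
0\ \le\ \ln\tau(G)-\sum_{j=1}^J\tr\ln(I+M_j)\ \le\ 2^{-J}n^3\ \le\ \eps/4 .
\end{equation}

\paragraph{Evaluators.}
Given $x$, round it to $O(\log n)$ bits per entry and compute $b=B^\top x$ in one round. Note that $b\perp\mathbf 1$. Run the solver for $K_j$ to get $z$, and compute $Bz$ in one more round. As $B^\top B\preceq K_j$,
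\[
\|Bz-M_jx\|=\|B(z-K_j^\dagger b)\|\le\|z-K_j^\dagger b\|_{K_j}.
\]
So $M_j$ has an $R$-round evaluator. Now $\|2M_j-I\|\le1$ and
\[
\ln(I+M_j)=\ln(3/2)\,I+\ln\big(I+(2M_j-I)/3\big).
\]
By Claim~\ref{clm:series}, $\ln(I+M_j)$ has an $(R\log n)$-round evaluator. Hence
\[
M=\frac1J\sum_{j=1}^J\ln(I+M_j)
\]
is symmetric, has norm at most $\ln2$, and has an $(R\log^2n)$-round evaluator.

Use Theorem~\ref{thm:trace} to estimate $\tr M$ within $\pm\eps/(4J)$. By~\eqref{eq:telescope}, this determines $\ln\tau(G)$ within $\pm\eps/2$, and thus $\tau(G)$ within a factor $1\pm\eps$.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:trees}]
A network with a universal vertex has $D\le2$. Apply Lemma~\ref{lem:trees} with $\eps=1/2$ and the second solver of Proposition~\ref{prop:solver}. The lower bound is Theorem~\ref{thm:lower}(ii) with $\gamma=1$.
\end{proof}

The first solver of Proposition~\ref{prop:solver} gives the bound $n^{o(1)}(\sqrt n+D)/\eps$ for general networks.

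\section{Trace Estimation: Description}\label{sec:descr}

Fix a matrix $M$ of dimension $m$ as in Theorem~\ref{thm:trace}, and write $t=\tr(M)/2$.

\subsection{The Registers and the Unitary}

Let $q$ be the smallest odd integer that is at least $100(m+n)^2$. Let
\[
\BB=\{a\in\ZZ^m:\ |a_j|<q/2\text{ for all }j\},
\]
which we identify with $\ZZ_q^m$. The owner of each coordinate holds a $q$-dimensional \textbf{data register}, so the joint basis states are $\ket a$ for $a\in\BB$. We use one state and two kinds of operations:
\begin{itemize}
\item The \textbf{vacuum} $\vac$ is the unit vector proportional to $\sum_{a\in\BB}e^{-\pi\|a\|^2/q}\ket a$. It is a product state over the coordinates.
\item The \textbf{Fourier transform} is $F\ket a=q^{-m/2}\sum_{b\in\BB}e^{-2\pi\ii\ip ab/q}\ket b$. It acts on each register separately.
\item For a real symmetric $S$, the \textbf{shear} is $C_S\ket a=e^{-\pi\ii\,a^\top Sa/q}\ket a$.
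\end{itemize}
Only the shears need communication. For $0<\theta\le1$, define
\[
U_\theta=C_{\tan(\theta M/2)}\;F^{-1}\;C_{\sin(\theta M)}\;F\;C_{\tan(\theta M/2)},
\]
and for an integer $\theta>1$, define $U_\theta=(U_1)^\theta$. The following lemma is the heart of the algorithm, and we prove it in Section~\ref{sec:analysis}.

\begin{lemma}[``The vacuum acquires the trace as a phase'']\label{lem:phase}
For all $0<\theta\le1$,
\[
\big\|U_\theta\vac-e^{-\ii\theta t}\vac\big\|\le e^{-n^2}.
\]
\end{lemma}

\subsection{Implementing a Controlled Shear}

We say that the vertices \textbf{share a control} if each holds one extra qubit, and these qubits lie in the span of $\ket{0\cdots0}$ and $\ket{1\cdots1}$.

\begin{lemma}\label{lem:shear}
Suppose the vertices share a control and $S$ has an $R'$-round evaluator. For every constant $c$, there is an $O(R')$-round quantum protocol, using classical random bits $\omega$, that returns all work qubits to zero and has the following effect on the data registers. If the control is $0$, it does nothing. If the control is $1$, it applies a unitary $\widetilde C^{\,\omega}$ such that, for every unit vector $\psi$,
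\[
\Exp_\omega\big\|(\widetilde C^{\,\omega}-C_S)\psi\big\|\le n^{-c}.
\]
\end{lemma}

\begin{proof}
Take the evaluator for a large constant $c'$, and let $\omega$ be its random bits. The vertices run it reversibly on the contents $a$ of the data registers, obtaining $y=y(a,\omega)$. Conditioned on its control qubit, each vertex applies the phase $\exp(-\pi\ii\sum_ja_jy_j/q)$, where the sum is over the coordinates it owns. The vertices then erase the computation.

When the control is $1$, this multiplies $\ket a$ by $e^{-\pi\ii\ip ay/q}$. Fix $a$, and note that $\|a\|\le q\sqrt m/2\le n^{c'}$. With probability at least $1-n^{-c'}$ we have $\|y-Sa\|\le n^{-c'}$, and then this phase is within $2\sqrt m\,n^{-c'}$ of the one applied by $C_S$. Both operators are diagonal, so
\[
\Exp_\omega\big\|(\widetilde C^{\,\omega}-C_S)\psi\big\|^2\le4m\,n^{-2c'}+4n^{-c'} .
\]
This is at most $n^{-2c}$ when $c'$ is large enough.
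\end{proof}

For $\theta\le1$, the Taylor coefficients of $z\mapsto\tan(\theta z/2)$ and $z\mapsto\sin(\theta z)$ satisfy the condition of Claim~\ref{clm:series}. So Lemma~\ref{lem:shear} applies to every shear in $U_\theta$ with $R'=R\log n$.

\subsection{The Full Protocol}

The following protocol is a Hadamard test. As in~\cite{LM18}, the leader distributes its qubit along the BFS tree.

\begin{Protocol}\label{prot:test}
\textbf{One test at scale $\theta$, for a Pauli observable $\sigma\in\{\sigma_x,\sigma_y\}$.}
\begin{enumerate}
\item The vertices prepare $\vac$. The leader prepares $(\ket0+\ket1)/\sqrt2$ and spreads it down $T$ with CNOT gates, so that the vertices share a control.
\item The vertices carry out the factors of $U_\theta$ in order. They apply $F$ and $F^{-1}$ unconditionally, and they apply each shear using Lemma~\ref{lem:shear} with fresh random bits.
\item The vertices undo the CNOT gates of the first step. The leader measures $\sigma$ on its qubit and records the outcome $\pm1$.
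\end{enumerate}
\end{Protocol}

\begin{claim}\label{clm:test}
Let $\theta\le1$, or let $\theta\le\poly(n)$ be an integer. Protocol~\ref{prot:test} takes $O(D+\max\{1,\theta\}\cdot R\log n)$ rounds. Its expected outcome is within $1/50$ of $\cos(\theta t)$ for $\sigma_x$, and within $1/50$ of $-\sin(\theta t)$ for $\sigma_y$.
\end{claim}
\begin{proof}
The round bound follows from Lemma~\ref{lem:shear}. When the control is $0$, the Fourier transforms cancel and the data registers end in $\vac$.

When the control is $1$, compare the protocol with the exact $U_\theta$. The distance between the two final states is at most the sum, over the shears, of $\|(\widetilde C^{\,\omega}-C_S)\psi\|$, where $\psi$ is the \emph{exact} state before that shear. These states do not depend on the random bits, and there are only $\poly(n)$ shears. So Lemma~\ref{lem:shear} makes the expected sum as small as we like. Lemma~\ref{lem:phase}, applied $\max\{1,\theta\}$ times, then shows that the state before the measurement is within expected distance $1/100$ of
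\[
\tfrac1{\sqrt2}\big(\ket0+e^{-\ii\theta t}\ket1\big)\otimes\vac .
\]
In this state $\sigma_x$ and $\sigma_y$ have means $\cos(\theta t)$ and $-\sin(\theta t)$. The mean of a $\pm1$ observable changes by at most twice the distance between the states.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace} Barring Lemma~\ref{lem:phase}}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
We use Kitaev's phase estimation~\cite{Kit95}. Let $\theta_j=2^j$ for $j_0\le j\le j_1$, where $j_0=-\lceil\log_2m\rceil$ and $j_1=\lceil\log_2(1/\eps)\rceil+1$. At each scale, run Protocol~\ref{prot:test} $O(\log n)$ times for each observable. By Claim~\ref{clm:test} and a Chernoff bound, with high probability the leader learns every $\cos(\theta_jt)$ and $\sin(\theta_jt)$ within $1/10$. It then knows every $\theta_jt$ modulo $2\pi$ up to an error of at most $1/2$.

The leader now computes numbers $t_j$ with $|t_j-t|\le1/(2\theta_j)$. Since $|t|\le m/2$, it can start with $t_{j_0}=0$. Given $t_{j-1}$, we have $|\theta_jt_{j-1}-\theta_jt|\le1$. Consider the real numbers congruent modulo $2\pi$ to the estimated angle at scale $\theta_j$. One of them is within $1/2$ of $\theta_jt$, and it is the only one within $3/2$ of $\theta_jt_{j-1}$. The leader divides this number by $\theta_j$ to get $t_j$.

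Finally, $2t_{j_1}$ is within $\eps/2$ of $\tr M$. The leader rounds it to $O(\log n)$ bits and broadcasts it. The total number of rounds is
\[
O(\log n)\sum_{j=j_0}^{j_1}\big(D+\max\{1,\theta_j\}\cdot R\log n\big)=O\big((D+R/\eps)\log^3n\big).\qedhere
\]
\end{proof}

\section{Trace Estimation: Analysis}\label{sec:analysis}

In this section we prove Lemma~\ref{lem:phase}. We first show that $F$ acts on sampled Gaussians almost exactly as the continuous Fourier transform does.

\subsection{Gaussians on a Finite Grid}

Call a matrix \textbf{admissible} if it has the form $Z=O\diag(z_1,\dots,z_m)O^\top$, where $O$ is real orthogonal, and $\operatorname{Re}z_j\ge1/2$ and $\operatorname{Re}(1/z_j)\ge1/2$ for all $j$. Then $Z^{-1}$ is admissible too. Put
\[
g_Z(x)=e^{-\pi x^\top Zx},\qquad \nu(Z)=\prod_{j=1}^mz_j^{-1/2},
\]
using the principal square root. Define the unnormalized vectors
\[
\ket Z=\sum_{a\in\BB}g_Z(a/\sqrt q)\,\ket a,\qquad \ket Z^\circ=\sum_{a\in\ZZ^m}g_Z(a/\sqrt q)\,\ket{a\bmod q},
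\]
and let $\xi=(3\sqrt q)^m\,e^{-\pi q/16}$.

\begin{claim}\label{clm:fourier}
For every admissible $Z$,
\[
\big\|F^{\pm1}\ket Z-\nu(Z)\ket{Z^{-1}}\big\|\le\big(1+|\nu(Z)|\big)\,\xi .
\]
\end{claim}
\begin{proof}
By Poisson summation and Fact~\ref{fact:gauss}, the coefficient of $\ket b$ in $F\ket Z^\circ$ is
\[
q^{-m/2}\sum_{a\in\ZZ^m}g_Z(a/\sqrt q)\,e^{-2\pi\ii\ip ab/q}=\sum_{u\in\ZZ^m}\widehat{g_Z}\Big(\frac{b+qu}{\sqrt q}\Big)=\nu(Z)\sum_{u\in\ZZ^m}g_{Z^{-1}}\Big(\frac{b+qu}{\sqrt q}\Big).
\]
Thus $F\ket Z^\circ=\nu(Z)\ket{Z^{-1}}^\circ$ exactly. The same holds for $F^{-1}$, because $g_Z$ is even.

It remains to compare $\ket Z$ with $\ket Z^\circ$. We have $|g_Z(x)|\le e^{-\pi\|x\|^2/2}$, and every $a\in\ZZ^m\setminus\BB$ has $\|a\|^2\ge q^2/4$. Hence
\[
\big\|\ket Z-\ket Z^\circ\big\|\le\sum_{a\notin\BB}e^{-\pi\|a\|^2/(2q)}\le e^{-\pi q/16}\sum_{a\in\ZZ^m}e^{-\pi\|a\|^2/(4q)}\le e^{-\pi q/16}(1+2\sqrt q)^m\le\xi .
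\]
The same bound holds for $Z^{-1}$, and $F$ is unitary.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:phase}}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Let $S=\tan(\theta M/2)$ and $S'=\sin(\theta M)$. Then $\|S\|\le1$ and $S'=2S(I+S^2)^{-1}$. Define
\[
Z_1=I+\ii S,\qquad Z_2=(I-\ii S)^{-1}.
\]
Both matrices are admissible, since $\operatorname{Re}\,(1\pm\ii s)^{-1}=1/(1+s^2)\ge1/2$ for $|s|\le1$. They satisfy
\[
Z_1^{-1}+\ii S'=(I-\ii S+2\ii S)(I+S^2)^{-1}=Z_2,\qquad Z_2^{-1}+\ii S=I .
\]
Directly from the definitions, a shear acts as $C_S\ket Z=\ket{Z+\ii S}$, with no error. So the five factors of $U_\theta$ act as follows, where the two Fourier steps have the errors given by Claim~\ref{clm:fourier}:
\[
\ket I\ \xrightarrow{\,C_S\,}\ \ket{Z_1}\ \xrightarrow{\,F\,}\ \nu(Z_1)\ket{Z_1^{-1}}\ \xrightarrow{\,C_{S'}\,}\ \nu(Z_1)\ket{Z_2}\ \xrightarrow{\,F^{-1}\,}\ \nu(Z_1)\nu(Z_2)\ket{Z_2^{-1}}\ \xrightarrow{\,C_S\,}\ \nu(Z_1)\nu(Z_2)\ket I .
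\]
If $s_1,\dots,s_m$ are the eigenvalues of $S$, then
\[
\nu(Z_1)\nu(Z_2)=\prod_{j=1}^m\frac{(1-\ii s_j)^{1/2}}{(1+\ii s_j)^{1/2}}=\prod_{j=1}^me^{-\ii\arctan s_j}=e^{-\ii\theta\tr(M)/2}=e^{-\ii\theta t}.
\]

Since $|\nu(Z_1)|\le1$ and $|\nu(Z_2)|\le2^{m/4}$, the total error is at most $(3+2^{m/4})\xi\le5^m\xi$. The vector $\ket I$ is a multiple of $\vac$, and its norm is at least one because its coefficient at $a=0$ is one. So normalizing does not increase the error. Finally, $m\le\sqrt q/10$ and $\sqrt q\ge10$ give $m\ln(15\sqrt q)\le0.09\,q$, and therefore
\[
5^m\xi=(15\sqrt q)^me^{-\pi q/16}\le e^{-q/10}\le e^{-n^2}.\qedhere
\]
\end{proof}

\section{A Hard Distribution for Classical Algorithms}\label{sec:hard}

We now prove Theorem~\ref{thm:lower}. We use the hardness of Gap-Hamming under the uniform distribution.

\begin{proposition}[Chakrabarti and Regev~\cite{CR12}]\label{prop:ghd}
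There is a constant $\eps_0\in(0,1)$ with the following property. Alice and Bob receive independent uniform vectors in $\{\pm1\}^k$. Any deterministic protocol that determines the sign of their inner product with error probability at most $\eps_0$ communicates $\Omega(k)$ bits.
\end{proposition}

Fix $\eta=\eps_0/3$ for the rest of the section.

\begin{claim}\label{clm:estimate}
On the same inputs, any public-coin protocol that estimates the inner product within $\pm\eta\sqrt k$ with probability at least $1-\eta$ communicates $\Omega(k)$ bits.
\end{claim}
\begin{proof}
The inner product takes at most $\eta\sqrt k+1$ values in $[-\eta\sqrt k,\eta\sqrt k]$, each with probability at most $1/\sqrt k$. So the sign of the estimate is wrong with probability at most $2\eta+1/\sqrt k$, which is at most $\eps_0$ for large $k$. Fix the best coins and apply Proposition~\ref{prop:ghd}.
\end{proof}

\subsection{The Distribution}

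Both parts of the theorem use the same core graph, with parameters $\delta$ and $N$. Let $U$ be a set of $\delta$ \emph{left} and $\delta$ \emph{right} indices.

\begin{Distribution}\label{dist:core}
\textbf{The core graph.} For each $g\in[N]$, Alice receives a uniform $X_g\in\{\pm1\}^{\delta\times\delta}$ and Bob receives a uniform $Y_g\in\{\pm1\}^{\delta\times\delta}$, all independent. Gadget $g$ is built as follows.
\begin{enumerate}
\item For each $u\in U$ and $\sigma\in\{\pm1\}$, create a vertex $a^\sigma_{g,u}$ for Alice and a vertex $b^\sigma_{g,u}$ for Bob. Join them by a \textbf{crossing edge}.
\item For each left $u$, right $v$ and $\sigma\in\{\pm1\}$, join $a^\sigma_{g,u}$ to $a^{\sigma X_g(u,v)}_{g,v}$, and join $b^\sigma_{g,u}$ to $b^{\sigma Y_g(u,v)}_{g,v}$.
\end{enumerate}
\end{Distribution}

The core graph has $8\delta N$ vertices, all of degree $\delta+1$. Each party holds $k=N\delta^2$ signs, and the inner product of their inputs is
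\[
\Sigma=\sum_{g=1}^N\ip{X_g}{Y_g}.
\]
Below we add input-independent vertices and edges to the core graph, keeping only $O(\delta N)$ edges between Alice's side and Bob's side. The two parties can then simulate $r$ rounds of CONGEST with $O(r\,\delta N\log n)$ bits.

Suppose that the output of the algorithm, together with $O(\log n)$ further bits, yields an estimate of $\Sigma$ as in Claim~\ref{clm:estimate}. Then $r\,\delta N\log n=\Omega(N\delta^2)$, that is,
\begin{equation}\label{eq:rounds}
r=\Omega(\delta/\log n).
\end{equation}
By taking the median of $O(1)$ runs, we may assume that the algorithm fails with probability at most $\eta/2$.

\subsection{Lower Bound for $4$-Cycles}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $N=\lceil(81/\eta)^2\delta^6\rceil$, and let $\delta$ be the largest integer with $16\delta N\le n$. Then $\delta=\Theta(n^{1/7})$. Give the remaining $n-8\delta N$ vertices to Alice and arrange them in a complete binary tree, which has at least $4\delta N$ leaves. Join each of Alice's core vertices to a different leaf. The resulting network has diameter $O(\log n)$ and maximum degree $\Delta=\delta+2$.

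A cycle that meets the tree uses at least two tree edges, two edges between the tree and the core, and one further edge. So every $4$-cycle lies in the core. The crossing edges form a matching, so a $4$-cycle that meets both sides consists of two crossing edges, one edge of Alice and the corresponding edge of Bob. There are two such cycles for every $(g,u,v)$ with $X_g(u,v)=Y_g(u,v)$, and so $k+\Sigma$ in total.

Each party knows the number of $4$-cycles on its own side, and Bob sends his number to Alice. She then obtains $\Sigma$ within $\Delta^4\le81\delta^4\le\eta\sqrt k$. Now apply~\eqref{eq:rounds}.
\end{proof}

\subsection{Lower Bound for Spanning Trees}

Let $d=\kappa\delta$, where $\kappa\ge4$ is an integer constant to be fixed later. Extend the core graph to a network $G$ as follows:
\begin{itemize}
\item Give Alice $d-\delta-2$ new vertices, each adjacent to all of her core vertices. Do the same for Bob.
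\item Give Alice a universal vertex, and enough vertices adjacent only to it to bring the total to $n$.
\end{itemize}
Every core vertex now has degree exactly $d$. We will have $N\ge\kappa$, so the cut has $O(\delta N)$ edges.

For $X,Y\in\{\pm1\}^{\delta\times\delta}$, define
\[
A_X=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix},\qquad W(X,Y)=\begin{pmatrix}A_X&I\\I&A_Y\end{pmatrix}.
\]

\begin{claim}\label{clm:lift}
There is a number $c_0>0$, independent of the inputs, such that
\[
\tau(G)=c_0\prod_{g=1}^N\det\big(dI-W(X_g,Y_g)\big).
\]
\end{claim}
\begin{proof}
Replacing $\sigma$ by $-\sigma$ in every core vertex, and fixing all other vertices, is an automorphism of $G$. So the Laplacian preserves the space of functions that are even under this map, and also the space of odd functions.

On even functions, which include the kernel, its action does not depend on the input signs. An odd function vanishes outside the core and is determined by its values at $\sigma=+1$. In these coordinates, the Laplacian is block diagonal with blocks $dI-W(X_g,Y_g)$. The claim follows from Fact~\ref{fact:kirchhoff}.
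\end{proof}

\begin{lemma}[``The two sides interact mainly through the inner product'']\label{lem:expand}
There is a number $c_1$, independent of $X$ and $Y$, such that
\[
\ln\det\big(dI-W(X,Y)\big)=c_1+\ln\det(dI-A_X)+\ln\det(dI-A_Y)-\frac{2\ip XY}{d^4}+\rho(X,Y).
\]
Here $\Exp[\rho(X,Y)^2]\le C\delta^6/d^{12}$ for independent uniform $X$ and $Y$, and $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Write $W=W_0+P$, where $W_0=\diag(A_X,A_Y)$ and $P$ swaps the two blocks. These matrices have dimension $4\delta$. Let $s=\max\{\|X\|,\|Y\|\}$, so that $1\le s\le\delta$ and $\|W_0\|=s$. Since $\|W\|\le\delta+1\le d/2$,
\begin{equation}\label{eq:series}
\ln\det(dI-W)-\ln\det(dI-W_0)=-\sum_{\ell\ge1}\frac{\tr W^\ell-\tr W_0^\ell}{\ell\,d^\ell}.
\end{equation}
Both $W$ and $W_0$ are signed adjacency matrices of bipartite graphs, so the terms with odd $\ell$ vanish. For even $\ell$, expand $(W_0+P)^\ell$ into words in $W_0$ and $P$. A word with an odd number of $P$'s has trace zero. This gives $\tr W^2-\tr W_0^2=4\delta$ and
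\[
\tr W^4-\tr W_0^4=4\tr W_0^2+2\tr(W_0PW_0P)+\tr P^4=16\delta^2+8\ip XY+4\delta .
\]
Here we used $\tr(W_0PW_0P)=2\tr(A_XA_Y)=4\ip XY$. So the terms $\ell\le4$ of~\eqref{eq:series} sum to $c_1-2\ip XY/d^4$ for an input-independent $c_1$.

Let $\rho$ be the sum of the terms $\ell\ge6$. There are at most $2^\ell$ words of length $\ell$. Every word that contributes has at least two $P$'s, so its trace has absolute value at most $4\delta s^{\ell-2}$. As $2s/d\le1/2$,
\[
|\rho|\le\sum_{\ell\ge6}\frac{2^\ell\cdot4\delta\,s^{\ell-2}}{\ell\,d^\ell}\le\frac{86\,\delta s^4}{d^6}.
\]
Finally, $\Exp[s^8]=O(\delta^4)$ by Fact~\ref{fact:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Fix $\kappa\ge4$ with $\kappa^4\ge2C/\eta^3$, and let $N=\lceil4\kappa^8\gamma^2\delta^6/\eta^2\rceil$. Let $\delta$ be the largest integer with $8\delta N+2d+1\le n$. Then $\delta=\Theta\big((n/\gamma^2)^{1/7}\big)$.

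By Claim~\ref{clm:lift} and Lemma~\ref{lem:expand},
\[
\ln\tau(G)=\alpha+\beta-\frac{2\Sigma}{d^4}+\sum_{g=1}^N(\rho_g-\mu).
\]
Here the $\rho_g=\rho(X_g,Y_g)$ are independent, with a common mean $\mu$ that both parties know. The number $\beta=\sum_g\ln\det(dI-A_{Y_g})$ depends only on Bob's input, and $\alpha$ collects all remaining terms and depends only on Alice's input.

Bob sends $\beta$ rounded to an integer, which takes $O(\log n)$ bits. Alice substitutes this value and the algorithm's estimate of $\ln\tau(G)$ into the equation, drops the last sum, and solves for $\Sigma$. When the algorithm succeeds, her error is at most
\[
\frac{d^4}2(\gamma+1)+\frac{d^4}2\,\Big|\sum_{g=1}^N(\rho_g-\mu)\Big| .
\]
The first term is at most $\gamma\kappa^4\delta^4\le\eta\sqrt k/2$, by the choice of $N$. The second has mean square at most
\[
\frac{d^8}4\cdot N\cdot\frac{C\delta^6}{d^{12}}=\frac{Ck}{4\kappa^4}.
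\]
By Chebyshev's inequality, it exceeds $\eta\sqrt k/2$ with probability at most $C/(\kappa^4\eta^2)\le\eta/2$. So Alice learns $\Sigma$ within $\pm\eta\sqrt k$ with probability at least $1-\eta$, and~\eqref{eq:rounds} completes the proof.
\end{proof}

\appendix
\part*{Appendix}

\section{Laplacian Solvers on Networks with a Universal Vertex}\label{app:solver}

We prove the second part of Proposition~\ref{prop:solver}. It follows the solver of Forster and de Vos~\cite{FdV22}, with the universal vertex doing the global computation. We need their sparsification theorem.

\begin{proposition}[\cite{FdV22}]\label{prop:sparsifier}
Let $L$ be the Laplacian of the network under polynomially bounded positive integer weights. In $\polylog(n)$ classical CONGEST rounds, one can compute with high probability a reweighted subgraph $H$ with $\frac12L\preceq L_H\preceq\frac32L$, together with an orientation of $H$ in which every out-degree is $\polylog(n)$.
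\end{proposition}

Each vertex sends its outgoing edges of $H$ and their weights to a universal vertex, which learns $H$ in $\polylog(n)$ rounds. Starting from $z=0$, the network repeats the update
\[
z\ \leftarrow\ z+\tfrac12L_H^\dagger(b-Lz).
\]
One update takes $O(1)$ rounds. Neighbors exchange their entries of $z$, each vertex sends its entry of $b-Lz$ to the universal vertex, and the universal vertex returns the corresponding entry of the correction.

On $\mathbf 1^\perp$, the operator $I-\frac12L_H^\dagger L$ is self-adjoint for the inner product defined by $L$, and its eigenvalues lie in $[0,2/3]$. So each update shrinks $\|z-L^\dagger b\|_L$ by a factor of at least $3/2$. The nonzero eigenvalues of $L$ and $L_H$ lie between $1/\poly(n)$ and $\poly(n)$. Hence the initial error is $\poly(n)$, and rounding all messages to $O(\log n)$ bits adds at most $n^{-c}/10$ to the error in each update. After $O(\log n)$ updates, the error is at most $n^{-c}$.

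\section{Background Facts}\label{app:facts}

\begin{fact}[Kirchhoff's matrix-tree theorem]\label{fact:kirchhoff}
If $L$ is the Laplacian of a connected unweighted $n$-vertex graph $G$, then $\pdet L=n\,\tau(G)$.
\end{fact}

\begin{fact}[Fourier transform of a Gaussian; see~\cite{Fol89}]\label{fact:gauss}
Let $\widehat f(y)=\int_{\mathbb R^m}f(x)e^{-2\pi\ii\ip xy}\,dx$. Let $Z=O\diag(z_1,\dots,z_m)O^\top$, where $O$ is real orthogonal and $\operatorname{Re}z_j>0$ for all $j$. Then the Fourier transform of $e^{-\pi x^\top Zx}$ is
\[
\Big(\prod_{j=1}^mz_j^{-1/2}\Big)\,e^{-\pi y^\top Z^{-1}y}.
\]
\end{fact}

Poisson summation states that $\sum_{a\in\ZZ^m}f(a)=\sum_{u\in\ZZ^m}\widehat f(u)$ for every Schwartz function $f$.

\begin{fact}[Norm of a random sign matrix; see~\cite{Ver18}]\label{fact:norm}
There is an absolute constant $C'$ such that a uniform $X\in\{\pm1\}^{\delta\times\delta}$ satisfies $\Pr[\|X\|>C'(\sqrt\delta+u)]\le2e^{-u^2}$ for all $u>0$. In particular, $\Exp\|X\|^8=O(\delta^4)$.
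\end{fact}

\end{document}
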